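\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\Scal}{\operatorname{Scal}}

\begin{document}

\title{Relative Yamabe invariant and hyperbolic handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve the threshold in the surgery formula for the relative Yamabe
invariant by replacing the flat core of a handle with a piece of a closed
hyperbolic manifold. Up to the middle dimension, handles of any index cost no
more than handles of index at most three, and in dimension $n+1$ the threshold
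is within $O(n^{-2})$ of the constant of the hemisphere. The Yamabe constant of
the boundary satisfies a similar estimate.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\noindent Let $(\Om,g)$ be a Riemannian manifold of dimension $m=n+1\geq 3$ with
boundary $M$, possibly empty. Put $a=\frac{4(m-1)}{m-2}$, $p=\frac{2m}{m-2}$ and
$$E(u)=\int_\Om \big(a|du|^2+\Scal_g u^2\big)\,dv_g+2\int_M H_gu^2\,dv_{\pa g},$$
where $\pa g$ is the induced metric and $H_g$ is the trace of the second
fundamental form. The {\it relative Yamabe constant} is the conformal invariant
$$\mu(\Om,g)=\inf \frac{E(u)}{\|u\|_p^2}.$$
Here $u\neq0$ has compact support, but need not vanish on $M$. If $M$ is empty,
this is the usual Yamabe constant. For compact $\Om$ we set
$\sigma(\Om)=\sup_g\mu(\Om,g)$. When $M\neq\emptyset$, Escobar \cite{escobar}
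showed that
$$\sigma(\Om)\leq\mu(\mS^m_+)=2^{-2/m}\mu(\mS^m).$$
Both $\mu(\mS^m)$ and $\mu(\mS^m_+)$ grow like $2\pi em$.\\

\noindent Ammann, Dahl and Humbert \cite{adh} made the surgery theorem of
Gromov--Lawson \cite{gl} and Schoen--Yau \cite{sy} quantitative. Their formula
was carried over to manifolds with boundary in \cite{humbert}.

\begin{theorem}\label{old} {\bf (Humbert; 2008)}
Let $n\geq2$ and $0\leq k\leq n-2$. Let $\Om^\#$, with boundary $M^\#$, be
obtained by attaching a handle of index $k+1$ to a compact $(n+1)$-manifold
$(\Om,g)$. There are metrics $g_\theta$ on $\Om^\#$ with
$$\lim_{\theta\to0}\mu(\Om^\#,g_\theta)\geq\min(\mu(\Om,g),\alpha^0_{n,k})$$
and, if $k\leq n-3$,
$$\lim_{\theta\to0}\mu(M^\#,\pa g_\theta)\geq\min(\mu(M,\pa g),\beta^0_{n,k}).$$
The thresholds $\alpha^0_{n,k},\beta^0_{n,k}>0$ depend only on $n$ and $k$, and
can be omitted if $k=0$.
\end{theorem}

\noindent For $k=0$, see also Kobayashi \cite{kobayashi}, Schwartz
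\cite{schwartz} and Yao \cite{yao}. The thresholds come from the model spaces
$\mH^{j}_c\times\mS^{\nu-j}$, where $j=k+1$, $\nu\in\{n,m\}$, and $\mH^j_c$ is
the simply connected space form of curvature $-c^2$, $c\in[0,1]$. We write
$$\mu_\nu(j,c)=\mu(\mH^j_c\times\mS^{\nu-j}),\qquad
\Lambda_\nu(j,b)=\inf_{b\leq c\leq1}\mu_\nu(j,c).$$
If $c=1$ or $j=1$, the model is conformal to an open subset of the sphere, so
that $\mu_\nu(j,c)=\mu(\mS^\nu)$.

Explicit lower bounds for the thresholds were later obtained by estimating these
models, see \cite{adh2,adh3,ag}. Such estimates have a ceiling. The metrics of
\cite{adh,humbert} contain larger and larger regions close to the flat model
$c=0$. Therefore they cannot give a threshold above
$\mu(\mR^{k+1}\times\mS^{n-k}_+)$ for $\Om$, or above
$\mu(\mR^{k+1}\times\mS^{n-k-1})$ for $M$. When $k$ is close to $n/2$, these
numbers stay a fixed distance below $\mu(\mS^m_+)$ and $\mu(\mS^n)$ (Proposition
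\ref{flat}).\\

\noindent In this paper we construct different metrics, which avoid the flat
model of index $k+1$ for every $k\geq3$. Define
$$c_{\nu,j}=0\ \text{ for } j\leq3,\qquad
c_{\nu,j}=\min\left(1,\sqrt{\frac{(\nu-j)(\nu-j-1)}{j(j-1)}}\right)\ \text{ for }
4\leq j\leq \nu-2.$$
Thus $c_{\nu,j}=1$ when $4\leq j\leq\nu/2$. For larger $j$, it is the value of
$c$ at which the model is scalar flat.

\begin{theorem}\label{main}
Let $n$, $k$, $(\Om,g)$ and $\Om^\#$ be as in Theorem \ref{old}, and let $m=n+1$.
\begin{enumerate}
\item There are metrics $g_\theta$ on $\Om^\#$ such that
\begin{equation}\label{main1}
\liminf_{\theta\to0}\mu(\Om^\#,g_\theta)\geq\min(\mu(\Om,g),\alpha_{n,k}),
\end{equation}
where
$$\alpha_{n,k}=2^{-2/m}\min_{1\leq j\leq k+1}\Lambda_m(j,c_{m,j}).$$
\item Let $k\leq n-3$, and replace $c_{m,j}$ by $c_{n,j}$ in the definition of
$\alpha_{n,k}$. Then the metrics can be chosen to satisfy both \eqref{main1} and
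\begin{equation}\label{main2}
\liminf_{\theta\to0}\mu(M^\#,\pa g_\theta)\geq\min(\mu(M,\pa g),\beta_{n,k}),
\end{equation}
where
$$\beta_{n,k}=\min_{1\leq j\leq k+1}\Lambda_n(j,c_{n,j}).$$
\end{enumerate}
\end{theorem}

\noindent Up to the middle dimension, only the terms $j=2$ and $j=3$ contribute.
To make this explicit, put
$$\ep_\nu=\frac{2(\nu+2)}{\nu^2(\nu-2)(\nu-4)}\sim\frac2{\nu^3}.$$

\begin{cor}\label{explicit}
Let $n\geq5$.
\begin{enumerate}
\item If $2k+1\leq n$, then \eqref{main1} holds with the threshold
$e^{-\ep_m}\mu(\mS^m_+)$. If $2k+2\leq n$, then \eqref{main2} can be achieved at
the same time with the threshold $e^{-\ep_n}\mu(\mS^n)$.
\item For all $k\leq n-2$, the constant of Theorem \ref{main}(1) satisfies
$$\log\frac{\mu(\mS^m_+)}{\alpha_{n,k}}\leq
\max\left(\ep_m,\ \frac{(m+2)(m-1)}{3m^2(m-2)}\cdot\frac{2k+1-n}{n-k-1}\right).$$
\item If $n$ is large enough and $4\leq k\leq 0.53\,n$, then this constant is
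strictly larger than $\mu(\mR^{k+1}\times\mS^{n-k}_+)$.
\end{enumerate}
\end{cor}

\noindent For $2k+1\leq n$ and large $n$, the relative loss with respect to the
hemisphere is at least about $k(k+1)/(6n^3)$ for the earlier metrics. It is at
most about $2/n^3$ for ours. Starting from a hemisphere or a sphere, we obtain
the following.

\begin{cor}\label{appl}
Let $n\geq5$. If a compact $m$-manifold $\Om$ is built from handles of index at
most $m/2$, then $\sigma(\Om)\geq e^{-\ep_m}\mu(\mS^m_+)$. This applies for
instance to Stein domains. Moreover, for all $1\leq j\leq n-1$,
$$\sigma(S^j\times S^{n-j})\geq e^{-\ep_n}\mu(\mS^n)=\mu(\mS^n)-O(n^{-2}).$$
\end{cor}

\noindent The idea is to use, as the core of a handle of index $d=k+1$, a closed
hyperbolic $d$-manifold with a large ball removed. Up to the middle dimension
this costs nothing, but it gives the wrong topology. In general, correcting the
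topology would require new handles of index $d$, because of the first homology
of the hyperbolic manifold. We kill this group beforehand, by surgery along
closed geodesics with large disjoint tubes. Handles of index less than $d$ then
suffice, and we conclude by induction.

The necks are those of \cite{adh}, and the use of half-spheres as fibres follows
\cite{humbert}. Products of hyperbolic manifolds with spheres are classical in
conformal geometry, see \cite{sy2}. The geodesics are found with the help of
Kielak's virtual fibring theorem \cite{kielak}.

We do not determine the optimal threshold. For $k\leq2$ our construction is
essentially the earlier one. Outside the range of Corollary \ref{explicit}(3) we
do not compare $\alpha_{n,k}$ with the flat model; one may of course always use
the larger of $\alpha_{n,k}$ and $\alpha^0_{n,k}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
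\section{Surgery}\label{surgery}

\noindent This section contains the proof of Theorem \ref{main}. The first three
paragraphs provide the analytic, topological and geometric ingredients, and
Paragraph \ref{induction} puts them together. Throughout, $1\leq d\leq m-2$ and
$q=m-d$. The letter $\Si$ stands for $\mS^q_+$ (the {\it boundary case}) or for
$\mS^q$ (the {\it interior case}).

\subsection{Some basic facts}\label{basic}
We call a metric {\it doubling} if reflection extends it to a smooth metric on
the double of $\Om$. Akutagawa and Botvinnik \cite{ab} proved that a metric on a
compact manifold can be replaced by one which is conformal to a product near the
boundary, with the same conformal class on the boundary and with an arbitrarily
small change of $\mu$. We may therefore assume that $g$ is doubling. All our
constructions preserve this property, and the boundary term in $E$ disappears.

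If $\sum\chi_i^2=1$, we have the usual localization formula and Minkowski's
inequality:
\begin{equation}\label{ims}
E(u)=\sum_iE(\chi_iu)-a\int\sum_i|d\chi_i|^2u^2,\qquad
\sum_i\|\chi_iu\|_p^2\geq\|u\|_p^2.
\end{equation}
If $r$ is the distance to a compact submanifold of codimension at least $3$,
contained in the boundary or in the interior, then Hardy's inequality reads
\begin{equation}\label{hardy}
\int r^{-2}u^2\leq C\|u\|_{H^1}^2.
\end{equation}
Finally, let $\Om$ be compact with $\mu(\Om,g)>0$. Then neither $\mu$ nor
$\inf E(u)/\|u\|_2^2$ decreases on passing to a finite cover. To see this, take
a function on the cover, and use on $\Om$ the square root of the sum of its
squares over each fibre.

\begin{lemma}\label{model}
On $\mH^d_c\times\Si$ we have $E(u)\geq C^{-1}\|u\|_{H^1}^2$, uniformly in
$c\in[0,1]$. Moreover $\mu(\mH^d_c\times\Si)\geq2^{-2/m}\mu_m(d,c)$ and
$\Lambda_m(d,0)>0$. The function $\mu_m(d,\cdot)$ is locally Lipschitz on
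$(0,1]$.
\end{lemma}

\begin{proof}
The spectrum of $\mH^d_c$ starts at $(d-1)^2c^2/4$. Hence
$$E(u)\geq\Big(\tfrac a4(d-1)^2c^2-d(d-1)c^2+q(q-1)\Big)\|u\|_2^2.$$
The coefficient is affine in $c^2$. It equals $q(q-1)>0$ at $c=0$ and
$\frac a4(q-1)^2>0$ at $c=1$. As the scalar curvature is bounded, the first
assertion follows. The second follows by even reflection, and the third from the
Sobolev inequality in bounded geometry. For $c>0$, changing $c$ only rescales
the first factor. Together with the first assertion, this gives the last one.
\end{proof}

\begin{lemma}\label{inj}
Let $0<c\leq1$ with $d(d-1)c^2<q(q-1)$, and let $\ep>0$. If $X$ is a closed
$d$-manifold of curvature $-c^2$ with sufficiently large injectivity radius, then
$$\mu(X\times\Si)\geq\mu(\mH^d_c\times\Si)-\ep.$$
\end{lemma}

\begin{proof}
The scalar curvature is a positive constant. So if $E(u)=1$, then
$\|u\|_{H^1}\leq C$. Cover $X$ by unit balls $D_i$ with bounded overlap, and set
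$e_i=\|u\|^2_{H^1(D_i\times\Si)}$. Let $\eta>0$ be small. At most $C/\eta$ balls
have $e_i\geq\eta$. By the Sobolev inequality, the other balls contribute at
most $C\eta^{p/2-1}$ to $\int|u|^p$.

Choose an $\eta$-Lipschitz function $\chi:X\to[0,1]$ which equals $1$ on the
balls with $e_i\geq\eta$ and is supported within distance $1/\eta$ of them. The
components of its support have diameter at most $C/\eta^2$. If the injectivity
radius is large, they lift to $\mH^d_c$. Thus
$$\mu(\mH^d_c\times\Si)\,\|\chi u\|_p^2\leq E(\chi u)\leq1+C\eta,\qquad
\|u\|_p^p\leq\|\chi u\|_p^p+C\eta^{p/2-1}.$$
Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Surgeries and attachments of generalized handles}\label{handles}
Let $C\Si$ be the half-ball $B^{q+1}_+$ in the boundary case, and the ball
$B^{q+1}$ in the interior case. Let $W$ be a closed $(d-1)$-manifold. Fix an
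embedding of $W\times C\Si$ in $\Om$ which meets $M$ exactly in $W\times B^q$ in
the boundary case, and which avoids $M$ in the interior case. For a compact
$d$-manifold $Q$ with $\pa Q=W\amalg W'$, we set
$$\Om[Q]=\big(\Om\setminus(W\times C\Si)\big)\cup(Q\times\Si)\cup(W'\times C\Si).$$
In the boundary case, this is $\Om$ with $Q\times B^q$ attached along
$W\times B^q$. In the interior case, it is the new top face of $\Om\times[0,1]$
after $Q\times B^{q+1}$ has been attached there. We allow $\Om=W=\emptyset$. If
$Q'$ is a cobordism starting at $W'$, then $\Om[Q][Q']=\Om[Q\cup Q']$.

The passage from $\Om$ to $\Om[B^d]$ will be called an {\it operation of index
$d$}. It is the attachment of a handle of index $d$ in the boundary case, and an
interior surgery of dimension $d-1$ in the interior case. An operation of index
$0$ adds a component $S^m_+$ or $S^m$. If $Q$ is built on $W$ from handles, then
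$\Om[Q]$ is obtained from $\Om$ by operations of the same indices.

We will use the following classical results.
\begin{itemize}
\item Framed surgery in the interior makes a compact connected stably
parallelizable $\nu$-manifold $(\lfloor\nu/2\rfloor-1)$-connected \cite{km}.
\item Let $Y$ be a compact manifold of dimension at least $6$, with $Y$ and
$\pa Y\neq\emptyset$ simply connected. If $H^j(Y)=0$ for $j>s$, then $Y$ has a
handle decomposition with indices at most $s$. If $Y$ is $s$-connected, it has
one with a single $0$-handle and no handles of index $1,\dots,s$ \cite{smale}.
\item A closed simply connected spin $4$-manifold of signature zero becomes a
connected sum of copies of $S^2\times S^2$ after enough such summands are added.
Every automorphism of the intersection form of such a sum is induced by a
diffeomorphism \cite{wall}.
\end{itemize}
Homology is always taken with integer coefficients.

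\begin{lemma}\label{top}
Let $d\geq4$ and $\pa Q=W=S^{d-1}$. Assume that $\hat Q=Q\cup B^d$ is connected,
that $H_1(\hat Q)=0$, and that $\hat Q$ bounds a compact stably parallelizable
manifold. Then $\Om[B^d]$ is obtained from $\Om[Q]$ by finitely many operations
of index at most $d-1$, of either type, which leave
$\Om\setminus(W\times C\Si)$ untouched.
\end{lemma}

\begin{proof}
{\it Step 1.} We find a simply connected parallelizable manifold $T$ with
$\pa T=\hat Q$ and $H_2(T,\hat Q)=0$, which is built on $\hat Q$ from handles of
index at most $d-1$ and one handle of index $d+1$.

If $d\geq5$, take a $2$-connected framed null-bordism. Then
$H_2(T,\hat Q)\cong H_1(\hat Q)=0$. Since $T$ is simply connected of dimension at
least $6$, it has a decomposition with one $0$-handle and no $1$-handles. The
dual decomposition is the required one.

If $d=4$, then $\hat Q$ is spin and has signature zero. Attach $2$-handles to
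$\hat Q\times[0,1]$, compatibly with the spin structure, so that the new boundary
$Q_1$ is a connected sum of copies of $S^2\times S^2$. Let $b_i\in H_2(Q_1)$ be
the classes of the belt spheres. As $H_1(\hat Q)=0$, there are classes $a_i$
with $a_i\cdot b_j=\delta_{ij}$. The form is even and $b_i\cdot b_j=0$, so we may
assume that $a_i\cdot a_j=0$. The orthogonal complement of these classes is even
and unimodular of signature zero. Hence they extend to a hyperbolic basis. By
\cite{wall}, we can fill $Q_1$ with a boundary connected sum of copies of
$S^2\times B^3$ in which all the $a_i$ vanish. The resulting $T$ has
$H_2(T,\hat Q)=0$. It is simply connected and spin and has no cohomology above
degree $2$, so it is parallelizable.

In both cases, duality gives $H^j(T)=0$ for $j\geq d-1$.

\smallskip
{\it Step 2.} Put $\nu=m$ in the boundary case and $\nu=m+1$ in the interior
case. Let $Y=T\times B^{\nu-d-1}$. Write
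$\pa T=Q\cup(W\times[0,1])\cup B^d$, and attach $Y$ to $\Om$, respectively to
$\Om\times[0,1]$, along
$$W\times[0,1]\times B^{\nu-d-1}=W\times B^{\nu-d}.$$
On the one hand, $T$ arises from $Q\times[0,1]$ by attaching handles of index at
most $d-1$. On the other hand, $T$ is the boundary connected sum of a collar
$B^d\times[0,1]$ and a copy of $T$. Hence operations of index at most $d-1$
transform $\Om[Q]$ into $\Om[B^d]\,\natural\,Y$ in the boundary case, and into
$\Om[B^d]\,\#\,\pa Y$ in the interior case.

\smallskip
{\it Step 3.} It remains to remove this summand. Note that $\nu\geq6$ and that
$Y$ and $\pa Y$ are simply connected. We choose a $(\nu-d)$-connected manifold
$Y'$ with $\pa Y'=\pa Y$.

If $2(d-2)<\nu$, immerse the parallelizable manifold $Y$ in $S^\nu$. It has a
spine of dimension at most $d-2$, so general position gives an embedding. Let
$Y'$ be the complement. It is simply connected, and it is $(\nu-d)$-connected by
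Alexander duality. If $2(d-2)\geq\nu$, we obtain $Y'$ from $Y$ by framed surgery.

By \cite{smale}, the complement of a ball in $Y\cup Y'$ is obtained from $Y$ by
attaching handles of index at most $d-1$. These turn $\pa Y$ into the standard
sphere, which settles the interior case. The boundary case is settled too if
$2(d-2)<m$, because then $Y\cup Y'=S^m$.

Otherwise we have reached $\Om[B^d]\,\#\,(Y\cup Y')$. The closed manifold
$Y\cup Y'$ is simply connected and framed null-bordant. Choose a
$(\lfloor\frac{m+1}2\rfloor-1)$-connected null-bordism. By \cite{smale} again,
$Y\cup Y'$ is turned into $S^m$ by interior operations of index at most
$\lfloor m/2\rfloor+1\leq d-1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Hyperbolic manifolds with separated generators of homology}\label{hyp}
We say that a closed geodesic has an {\it $R$-tube} if its normal exponential
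map is injective on the vectors of length less than $R$.

\begin{lemma}\label{geod}
Let $d\geq4$ and $R>0$. There is a closed connected stably parallelizable
hyperbolic $d$-manifold $X$ of injectivity radius at least $R$ such that
$H_1(X)$ is generated by finitely many closed geodesics with $R$-tubes. These
tubes are disjoint from each other and from some ball of radius $R$.
\end{lemma}

\begin{proof}
{\it Step 1.} Start with a torsion-free cocompact standard arithmetic lattice
$\Gamma$ in $SO(d,1)$. We pass to subgroups of finite index several times
without changing the notation.

The group $\Gamma$ virtually embeds in a right-angled Coxeter group \cite{bhw},
so it is virtually RFRS (residually finite rationally solvable) \cite{agol}. Its
first $L^2$-Betti number vanishes \cite{dodziuk}. By Kielak's theorem
\cite{kielak}, an infinite finitely generated group with these two properties
has a subgroup of finite index which maps onto $\mZ$ with finitely generated
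kernel. This property passes to further subgroups of finite index. We may also
assume that $b_1(\Gamma)\geq3$ \cite{millson} and that $\mH^d/\Gamma$ is stably
parallelizable \cite{sullivan}.

Having a finitely generated kernel is an open condition on rational rays in
$H^1(\Gamma;\mR)$ \cite{bns}. So there are linearly independent homomorphisms
$\phi_1,\phi_2,\phi_3:\Gamma\to\mZ$ with finitely generated kernels. Choose
primitive elements $\delta_j\in\Gamma$ with $\phi_j(\delta_j)>0$ and
$\phi_i(\delta_j)=0$ for $i\neq j$.

The group $\langle\delta_j\rangle$ is the centralizer of $\delta_j$ in a
residually finite group, hence it is separable. Only finitely many of its double
cosets move the axis of $\delta_j$ to within distance $2R$ of itself. Therefore,
in a suitable finite normal cover, the geodesics lying over the $\delta_j$ have
$R$-tubes and the injectivity radius is at least $2R$. Replace $\delta_j$ by its
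least positive power in the new group. Then pass to the subgroup on which each
$\phi_j$ is divisible by $\phi_j(\delta_j)$, and rescale. We obtain
$\phi:\Gamma\to\mZ^3$ with $\phi(\delta_j)=e_j$.

\smallskip
{\it Step 2.} Let $\tilde X=\mH^d/\ker\phi$, with deck transformations
$t_1,t_2,t_3$. Fix an equivariant Lipschitz map $x:\tilde X\to\mR^3$, and put
$H=H_1(\tilde X)$. The group $\ker\phi_j$ is finitely generated and
$\ker\phi_j/\ker\phi\cong\mZ^2$ is finitely presented. Hence $H$ is finitely
generated over $\mZ[t_i^{\pm1}:i\neq j]$, for each $j$.

The group $H$ is generated by closed geodesics which are isometrically embedded
as metric spaces. Indeed, suppose not, and take a shortest closed curve whose
class is not in their span. It is not isometrically embedded. So a shortcut
splits it into two shorter closed curves, and one of these is again not in the
span, a contradiction.

Such a geodesic has an $R$-tube. To see this, consider a common perpendicular of
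length $l$ between two of its lifts to $\mH^d$. In $\tilde X$ its endpoints are
joined by an arc of the geodesic of length at most $l$. This gives an essential
loop of length at most $2l$, so $l\geq2R$.

Fix a finite set $S$ of such geodesics which generates $H$ over
$\mZ[t_1^{\pm1},t_3^{\pm1}]$.

\smallskip
{\it Step 3.} Let $N$ be a large even integer. Put
$$\bar H=H/\big((t_2^N-1)H+(t_3^N-1)H\big).$$
This is a finitely generated abelian group. On it, $t_1^{-1}$ is a polynomial in
$t_1$ with integer coefficients. So for every $i_0$, the curves $t_1^it_3^j\gamma$
with $i\geq i_0$, $0\leq j<N$ and $\gamma\in S$ generate $\bar H$.

Choose such curves one after the other. Each must lie outside the span of the
previous ones. The first exponent $i$ must be at least $N$, and each later one
must exceed its predecessor by at least $N$. Since $\bar H$ is Noetherian, we
reach a generating set after finitely many steps.

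Let $X=\tilde X/(N'\mZ\times N\mZ\times N\mZ)$, where $N'$ is much larger than
$N$ and all the exponents used. Then $H_1(X)$ is generated by the images of the
chosen curves, together with three closed geodesics covering
$\delta_1,\delta_2,\delta_3$. By deck transformations, we place the $x$-images
of these three near the circles
$$\{x_2=\tfrac N2,\ x_3=0\},\qquad\{x_1=0,\ x_3=\tfrac N2\},\qquad
\{x_1=\tfrac N2,\ x_2=0\}.$$
The other curves lie near their points $(i,0,j)$. We put the centre of the ball
near $(0,0,0)$. Here ``near'' means within a distance independent of $N$. For
large $N$, all the tubes therefore embed in $X$, and they are far from each
other and from the ball.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Surgery and Yamabe invariants}\label{induction}
\subsubsection{Statement of the result}
Fix $n$ and $k$, and write $\alpha=\alpha_{n,k}$. The following local statement
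is suited to an induction. It implies Theorem \ref{main}(1).

\begin{theorem}\label{local}
Let $\Om$ be a compact $m$-manifold with a doubling metric $g$. Let $\Om^\#$ be
obtained from it by an operation of index $d\leq k+1$, of either type. Let $U$
be a tubular neighbourhood of the attaching sphere, and let $\ep>0$. Then
$\Om^\#$ has a doubling metric $g^\#$, conformal to $g$ on $\Om\setminus U$, with
$$\mu(\Om^\#,g^\#)\geq\min(\mu(\Om,g),\alpha)-\ep.$$
\end{theorem}

\noindent The case $d=0$ is trivial. We prepare the other cases with two
constructions.

\subsubsection{The necks}\label{necks}
Let $W\times C\Si\subset\Om$ be as in Paragraph \ref{handles}. We may assume
that the embedding is given by the normal exponential map. Let $h_0$ be the
metric induced on $W$, let $r$ be the distance to $W$, and put $t=-\log r$. Then
\begin{equation}\label{funnel}
r^{-2}g=dt^2+e^{2t}h_0+g_\Si+O(e^{-t}),
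\end{equation}
where the error is measured in the $C^2$-norm of the leading term.

Let $h_1$ be another metric on $W$, let $b\in[0,1]$, and let $\theta>0$ be small.
Change $g$ conformally near $W$ so that it equals $r^{-2}g$ for $t\geq1/\theta$.
Cut off the error term in \eqref{funnel} on $[2/\theta,2/\theta+1]$. Continue up
to $t=8/\theta$ with the metric
\begin{equation}\label{neck}
dt^2+e^{2f(t)}h(t)+g_\Si.
\end{equation}
Here $f=t$ and $h=h_0$ for $t\leq3/\theta$, while $f'=b$ and $h=h_1$ for
$t\geq6/\theta$. In between, $f'\in[b,1]$, $h$ stays on the segment from $h_0$ to
$h_1$, and $f''$, $h'$, $h''$ are $O(\theta)$. We call the region
$1/\theta\leq t\leq8/\theta$ the {\it neck}.

Fix $L>1$. We claim that if $u$ is supported in a part of the neck where $t$
varies by at most $4L$, then, as $\theta\to0$,
\begin{equation}\label{slab}
E(u)\geq\big(2^{-2/m}\Lambda_m(d,b)-o(1)\big)\|u\|_p^2,\qquad
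E(u)\geq C^{-1}\|u\|_2^2,
\end{equation}
where $C$ depends only on $m$. Indeed, apply \eqref{ims} to a partition of unity
on $W$ by patches of diameter $\sqrt\theta$ with bounded overlap. As
$f\geq1/\theta$, its gradients tend to zero for the metric of the neck. Over
each patch, the metric is $(1+o(1))$-bi-Lipschitz to a subset of
$\mH^d_c\times\Si$, where $c\in[b,1]$ is a value of $f'$ on the interval. The
scalar curvatures differ by $o(1)$. Hence \eqref{slab} follows from Lemma
\ref{model}.

This argument is uniform over a family of submanifolds $W$ under the following
conditions. The tubular neighbourhoods have uniform size and uniformly bounded
geometry, framings included. The metrics $h_1$ are uniformly equivalent to
$h_0$, with uniformly bounded derivatives.

\subsubsection{An auxiliary family}
We have no control on the lengths of the geodesics in Lemma \ref{geod}. The next
lemma lets us perform surgery on all of them with uniform estimates.

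\begin{lemma}\label{aux}
Let $4\leq d\leq k+1$, and assume Theorem \ref{local} for all indices less than
$d$. For $0<\ep<\alpha$, there are compact $m$-manifolds $A_\ell$ with doubling
metrics and framed submanifolds $W_\ell$, indexed by the integers $\ell\geq10$,
with the following properties. All constants are independent of $\ell$.
\begin{enumerate}
\item The pair $(A_\ell,W_\ell)$ arises from
$(\emptyset[B^2\times S^{d-2}],S^1\times S^{d-2})$ by one orientable operation of
index $1$, performed away from $S^1\times S^{d-2}$.
\item $\mu(A_\ell)\geq\alpha-\ep$, and $\|u\|_{H^1}^2\leq CE(u)$ on $A_\ell$.
\item The $W_\ell$ have framed tubular neighbourhoods of uniform size and
uniformly bounded geometry. Their metrics are uniformly equivalent to the
product metric of $(\mR/\ell\mZ)\times\mS^{d-2}$, with uniformly bounded
derivatives.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Si'$ be $S^{q+1}_+$ in the boundary case and $S^{q+1}$ in the interior
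case. The standard handle decomposition of $S^1\times S^{d-2}$ builds
$$A=S^1\times S^{d-2}\times\Si'$$
by operations of indices $0$, $1$, $d-2$ and $d-1$. Let $A'$ be the manifold
reached before the last one. By hypothesis it has a metric with
$\mu(A')\geq\alpha-\ep/3$.

Let $r$ be the distance in $A'$ to the last attaching sphere, and fix a small
$r_0>0$. Given $\eta>0$, choose functions of $\log r$ such that
$$\chi_0^2+\chi_1^2=1,\qquad|d\chi_0|^2+|d\chi_1|^2\leq\eta r^{-2},$$
where $\chi_1$ is supported in $\{r<r_0\}$ and equals $1$ near the closure of a
smaller tube $U'$. Theorem \ref{local} gives a metric on $A$ with
$\mu(A)\geq\alpha-2\ep/3$. After a conformal change, it agrees with that of $A'$
outside $U'$.

Take the $\ell$-fold cyclic cover $(\mR/\ell\mZ)\times S^{d-2}\times\Si'$ of $A$.
It contains $\ell$ copies of the part which has replaced $U'$. We may assume that
one of them lies over $(0,1)$. Replace that copy by $U'$ again, and call the
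result $A_\ell$.

Choose $\zeta_0^2+\zeta_1^2=1$, independently of $\eta$, with $\zeta_1=1$ on
$\{r\leq r_0\}$ and $\zeta_1$ supported in $K=\{r<2r_0\}$. We use the functions
$\chi_i$ and $\zeta_i$ on $A_\ell$, near the restored copy of $U'$. For $u$ on
$A_\ell$, the functions $\chi_1u$ and $\zeta_1u$ live on $A'$. The functions
$\chi_0u$ and $\zeta_0u$ live on the cover of $A$, whose constant $\mu$ is at
least $\mu(A)>0$. By \eqref{hardy} and \eqref{ims},
$$\int_{r<r_0}r^{-2}u^2\leq CE(\zeta_1u)\leq C\big(E(u)+C\|u\|_p^2\big),$$
with $C$ independent of $\eta$ and $\ell$. Using \eqref{ims} for the $\chi_i$,
we get
$$(1+C\eta)E(u)\geq(\alpha-2\ep/3-C\eta)\|u\|_p^2.$$
We fix $\eta$ so small that $\mu(A_\ell)\geq\alpha-\ep$. By the remark on covers
in Paragraph \ref{basic}, we then have
$$\|u\|_2^2\leq C\big(E(\zeta_0u)+E(\zeta_1u)\big)
\leq C\Big(E(u)+\int_Ku^2\Big)\leq CE(u).$$
Since the scalar curvature is uniformly bounded, this proves (2).

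The manifold $A_\ell$ contains $[1,\ell]\times S^{d-2}\times\Si'$ with a periodic
metric. Choose an arc $I$ in $\Si'$, lying in $\pa\Si'$ in the boundary case. Let
$\gamma_\ell\subset[2,\ell-1]\times I$ be a closed curve made of two parallel
segments and two end caps of fixed shape. Frame it by the disc which it bounds,
and put $W_\ell=\gamma_\ell\times S^{d-2}$. Then (3) follows from periodicity.

Finally, $S^1\times S^{d-2}$ minus a ball is $[1,\ell]\times S^{d-2}$ with one
$1$-handle attached. Without this handle, $A_\ell$ would be the product of
$S^{d-2}$ with a hemisphere or sphere of dimension $q+2$, in which $\gamma_\ell$
is a standard framed circle. This proves (1).
\end{proof}

\subsubsection{Proof of Theorem \ref{local}}
It is enough to obtain the estimate up to a fixed multiple of $\ep$.

\smallskip
\noindent{\it The case $d\leq3$.} Use the neck with $b=0$ and $h_1$ round. Close
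it with $B^d\times\Si$. Here $B^d$ carries $e^{2f(8/\theta)}$ times a fixed
metric which is a product over $h_1$ near the boundary. This cap becomes locally
flat as $\theta\to0$. The proof of \eqref{slab}, with patches on the disc, shows
that \eqref{slab} holds on the union of the cap and $\{t\geq7/\theta\}$.

Choose functions $\chi_i$ of $t$ with $\sum\chi_i^2=1$ and
$\sum|d\chi_i|^2\leq C/L^2$. The first one, $\chi_0$, equals $1$ before the neck
and vanishes for $t\geq2/\theta$. The last one equals $1$ after the neck and
vanishes for $t\leq7/\theta+1$. The others are supported in intervals of length
at most $4L$. By \eqref{ims},
\begin{equation}\label{sum}
E(u)\geq\sum_i\Big(E(\chi_iu)-\frac C{L^2}\int_{\rm neck}(\chi_iu)^2\Big).
\end{equation}
By conformal invariance, $\chi_0u$ corresponds to a function $w$ on $(\Om,g)$.
Its error integral is at most $\int r^{-2}w^2dv_g$. By \eqref{hardy}, this is at
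most $C(E(w)+C\|w\|_p^2)$. The other error integrals are absorbed by the second
inequality in \eqref{slab}. Taking first $L$ large and then $\theta$ small, we
obtain
\begin{equation}\label{sum2}
E(u)\geq(\mu(\Om,g)-\ep)\|\chi_0u\|_p^2+(\alpha-\ep)\sum_{i\neq0}\|\chi_iu\|_p^2.
\end{equation}
Now $\|\chi_0u\|_p^2\leq\|u\|_p^2\leq\sum\|\chi_iu\|_p^2$. This gives the
assertion for either sign of $\mu(\Om,g)$.

\smallskip
\noindent{\it The case $d\geq4$.} Assume the theorem for all smaller indices. By
Lemma \ref{model}, we can choose $0<c<c_{m,d}$ such that
$2^{-2/m}\Lambda_m(d,c)\geq\alpha-\ep$. Then $d(d-1)c^2<q(q-1)$.

\smallskip
{\it Step 1: preparation.} Let $s$ be the order of the framed bordism group in
dimension $d$, which is finite. Let $V$ be $S^d$ with $s+1$ balls removed, seen as
a cobordism from the attaching sphere to $s$ spheres. It is built from handles
of index $d-1$. By induction, $\Om[V]$ has a metric with
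$$\mu(\Om[V])\geq\min(\mu(\Om,g),\alpha)-\ep.$$
We fix this metric. We also fix the family $A_\ell$ of Lemma \ref{aux}.

\smallskip
{\it Step 2: the hyperbolic piece.} Let $X$ be given by Lemma \ref{geod},
rescaled to curvature $-c^2$. The number $R$ will be chosen last. Frame the
geodesics so that surgery along them gives a stably parallelizable manifold $X'$
\cite{km}. Then $H_1(X')=0$.

Consider one of the geodesics, of length $l$ and with arclength $y$. There are
only two homotopy classes of oriented framings. Each is represented by a frame
which rotates at a constant rate $Z/l$ against a parallel frame, where
$Z\in\mathfrak{so}(d-1)$ is bounded in terms of $d$. In this frame, the metric
of the tube is
\begin{align}
&d\rho^2+\cosh^2(c\rho)\,dy^2
+\frac{\sinh^2(c\rho)}{c^2}\Big|d\xi+\frac{Z\xi}l\,dy\Big|^2\notag\\
&\qquad=d\rho^2+e^{2c\rho}\big(h_1+O(e^{-2c\rho})\big),\label{tube}
\end{align}
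where $\xi\in S^{d-2}$. The metric $h_1$ is uniformly equivalent to the product
metric of $(\mR/l\mZ)\times\mS^{d-2}$, with bounded derivatives. All bounds are
independent of $X$ and $l$. Around the centre of the ball, the metric also has
the form of the last line of \eqref{tube}, with $h_1$ round.

Take $s$ copies of $X$. Assign to the ball in each copy one of the $s$ spheres
in $\Om[V]$. Assign to each geodesic in each copy its own copy of
$(A_\ell,W_\ell)$, where $\ell=\lfloor l\rfloor$. Along each of these
submanifolds, build the neck of Paragraph \ref{necks} with $b=c$ and the
corresponding $h_1$. For $t\geq6/\theta$ put $c\rho=f(t)$, and switch on the
error term of \eqref{tube} on $[7/\theta,7/\theta+1]$. This does not affect
\eqref{slab}.

Let $P$ be the complement in $X$ of the ball and the tubes of radius
$f(8/\theta)/c$. If $R$ is large in terms of $\theta$, the $s$ copies of
$P\times\Si$ now fit isometrically onto the ends of the necks. Call the
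resulting Riemannian manifold $\Om'$.

\smallskip
{\it Step 3: the estimate.} Apply \eqref{sum} on $\Om'$. There are four kinds of
pieces.
\begin{itemize}
\item The piece on $\Om[V]$ is treated as in the case $d\leq3$.
\item On each $A_\ell$ we have $\mu\geq\alpha-\ep$. By \eqref{hardy} and Lemma
\ref{aux}, the error integral is at most $CE$, uniformly in $\ell$.
\item On the necks, \eqref{slab} holds uniformly, by Lemma \ref{aux}(3).
\item The remaining pieces live on copies of $X\times\Si$. There
$E\geq C^{-1}\|\cdot\|_2^2$, because the scalar curvature is a positive constant.
By Lemma \ref{inj}, $\mu(X\times\Si)\geq\alpha-2\ep$ for large $R$.
\end{itemize}
None of the constants depends on $X$. So we may choose first $L$, then $\theta$,
and then $R$. As in \eqref{sum2}, we get
$$\mu(\Om')\geq\min(\mu(\Om,g),\alpha)-3\ep.$$

\smallskip
{\it Step 4: the topology.} Let $Q$ be the union of $V$, the $s$ copies of $P$,
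and one copy of $B^2\times S^{d-2}$ for each tube. By Lemma \ref{aux}(1), $\Om'$
is obtained from $\Om[Q]$ by operations of index $1$. Each of them is orientable
and has both feet in one copy of $B^2\times S^{d-2}\times\Si$. So each is
cancelled by an operation of index $2$.

The manifold $\hat Q$ is the connected sum of $s$ copies of $X'$, which we
orient in the same way. Hence it is framed null-bordant and $H_1(\hat Q)=0$. By
Lemma \ref{top}, finitely many operations of index at most $d-1$ transform
$\Om'$ into $\Om[B^d]=\Om^\#$. We apply the induction hypothesis to each of
them, with errors adding up to at most $\ep$. All these operations take place
away from $\Om\setminus U$. This proves Theorem \ref{local}. \qed

\subsubsection{Proof of Theorem \ref{main}}
Part (1) follows from Theorem \ref{local} and the approximation result recalled
in Paragraph \ref{basic}.

For part (2), let $k\leq n-3$. We add to Theorem \ref{local} the conclusion
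$$\mu(M^\#,\pa g^\#)\geq\min(\mu(M,\pa g),\beta_{n,k})-\ep,$$
and run the same induction with $c$ slightly less than $c_{n,d}\leq c_{m,d}$.
Interior operations do not change the conformal class of the boundary.

In the boundary case, each of our constructions restricts on the boundary to the
same construction in dimension $n$, with fibre $\mS^{q-1}$. We have $q-1\geq2$,
and for $d\geq4$ the choice of $c$ gives $d(d-1)c^2<(q-1)(q-2)$. Hence
\eqref{hardy}, \eqref{slab} and Lemmas \ref{model} and \ref{inj} all apply on the
boundary. The factor $2^{-2/m}$ is absent there, because the fibre is a whole
sphere. The proofs of Lemma \ref{aux}(2) and of \eqref{sum2} therefore give the
same inequalities on the boundary, with $\beta_{n,k}$ in place of $\alpha$.

Each of the parameters $\eta$, $1/L$, $\theta$, $1/R$ only has to be small enough
in terms of the earlier choices. So the two sets of estimates can be arranged
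for the same metrics. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Explicit thresholds}\label{constants}

\noindent We now estimate the model spaces. As before, $q=m-d$.

\begin{prop}\label{lower}
For $2\leq d\leq m-2$ and $c\in[0,1]$,
$$\log\frac{\mu(\mS^m)}{\mu_m(d,c)}\leq
(1-c^2)\,\frac{d(d-1)(m+2)}{3m^2(m-2)(q-1)}.$$
\end{prop}

\begin{prop}\label{flat}
As $m\to\infty$, uniformly for $2\leq d\leq0.6\,m$,
$$\log\frac{\mu(\mS^m_+)}{\mu(\mR^d\times\mS^q_+)}\geq
(1-o(1))\,\frac{d(d-1)}{6m^3}.$$
The same holds with spheres in place of hemispheres.
\end{prop}

\subsection{Proof of Proposition \ref{lower}}
Write $\mu(c)=\mu_m(d,c)$ and $k=d-1$. This function is locally Lipschitz on
$(0,1]$, and $\mu(c)\leq\mu(1)=\mu(\mS^m)$. Compactly supported test functions
show that $\mu(0)\geq\limsup_{c\to0}\mu(c)$. So it suffices to prove
\begin{equation}\label{der}
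\frac{\mu'(c)}{\mu(c)}\leq2c\,\frac{d(d-1)(m+2)}{3m^2(m-2)(q-1)}
\end{equation}
at those $c\in(0,1)$ where $\mu'(c)$ exists and is positive.

At such a point $\mu(c)<\mu(\mS^m)$. The model is homogeneous and $E$ is
coercive. Under these conditions, concentration-compactness gives a positive
minimizer $u\in H^1$ with $\|u\|_p=1$, see \cite{grosse}. By Schwarz
symmetrization, we may assume that $u$ is radial in the first factor. We
differentiate $\mu$ by means of two families of test functions.

\smallskip
First, let $E_S=\int\big(a|d_{\mS^q}u|^2+q(q-1)u^2\big)$. Rescaling the first
factor gives
$$c\mu'(c)=2\Big(\frac qm\mu(c)-E_S\Big).$$
Since $\mu'(c)>0$, it follows that
\begin{equation}\label{l2}
m(q-1)\|u\|_2^2\leq\mu(c).
\end{equation}

Second, use polar coordinates $(r,\xi)$ on $\mH^d_c$, and put
$f_c=\sinh(cr)/c$. For $c'>c$, regard $w=(f_c/f_{c'})^{k/2}u$ as a function on
$\mH^d_{c'}\times\mS^q$. Integration by parts gives
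$$E(w)=\mu(c)+\int(U_{c'}-U_c)u^2,\qquad
\|w\|_p^p=\int\Big(\frac{f_c}{f_{c'}}\Big)^{\frac{2k}{m-2}}u^p,$$
where the integrals are taken on $\mH^d_c\times\mS^q$ and
$$U_c=\frac{ak(k-2)}{4f_c^2}+\Big(\frac{ak^2}4-k(k+1)\Big)c^2.$$
Define the following functions of $\rho=cr$:
$$h=\rho\coth\rho-1=\sum_{j\geq1}\frac{2\rho^2}{\rho^2+\pi^2j^2},\qquad
y=\frac h{\sinh^2\rho},\qquad z=\frac{(h')^2}{4h}.$$
The series shows that $h\leq\rho^2/3$ and $0\leq\rho h'\leq2h$. Hence
$y,z\leq1/3$.

For a bounded Lipschitz function $\psi$ with $\int\psi u^p=0$, the second
variation at the minimizer gives
$$\mu(c)\int\psi^2u^p\leq(m-1)\int|d\psi|^2u^2.$$
Apply this to the functions $\min(\sqrt h,N)\,\xi_i$, sum over $i$, and let
$N\to\infty$. We obtain
\begin{equation}\label{stab}
\mu(c)\int hu^p\leq(m-1)c^2\int(z+ky)u^2.
\end{equation}
In particular $\int ru^p<\infty$, so $\|w\|_p^p$ can be differentiated from the
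right at $c'=c$. We have $c\,\pa_c\log f_c=h$. Since
$\mu(c')\leq E(w)/\|w\|_p^2$ with equality at $c'=c$,
$$c\mu'(c)\leq\int(c\,\pa_cU_c)u^2+\frac{2k}m\mu(c)\int hu^p
\leq\frac{2kc^2}m\int Ku^2.$$
Here we used \eqref{stab}, and
$$K=(m-1)z+\frac{2(m-1)(m-k)}{m-2}\,y+\frac{m(m-1)k}{m-2}-m(k+1).$$
The coefficients of $y$ and $z$ are positive. Substituting $y=z=1/3$ yields
$$K\leq\frac{d(m+2)}{3(m-2)}.$$
Together with \eqref{l2}, this proves \eqref{der}. \qed

\subsection{Proof of Proposition \ref{flat}}
As in \cite{afp}, we use test functions which depend only on $x\in\mR^d$. For
these, passing to the hemisphere multiplies the quotient by $2^{-2/m}$. So it is
enough to work on $\mR^d\times\mS^q$.

Take $u=(1+\lambda|x|^2)^{-\tau/2}$ with $\tau=3m/2$. Let $J$ be the minimum over
$\lambda>0$ of $E(u)/\|u\|_p^2$. Put
$$I(\tau)=\int_{\mR^d}(1+|x|^2)^{-\tau}dx
=\pi^{d/2}\,\frac{\Gamma(\tau-d/2)}{\Gamma(\tau)},$$
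and let $\omega_q$ be the volume of $\mS^q$. A direct computation gives
$$J^{m/2}=m^{m/2}(q-1)^{q/2}\,\omega_q
\left(\frac{a\tau(\tau-d/2)}{2(\tau+1)}\right)^{d/2}
\frac{I(\tau)^{m/2}}{I\big(\frac{m\tau}{m-2}\big)^{(m-2)/2}}.$$
We have $\mu(\mS^m)^{m/2}=(m(m-1))^{m/2}\omega_m$. Stirling's series gives,
uniformly in the stated range,
$$\frac m2\log\frac{\mu(\mS^m)}J
=\sum_{j\geq2}\Big(1-\frac1{2j}\Big)\Big(\frac d{3m}\Big)^j
-\frac d{12m^2}+O\Big(\frac{d^2}{m^3}\Big).$$
All terms of the sum are positive, and the first is $d^2/(12m^2)$. The
proposition follows. \qed

\subsection{Proof of Corollaries \ref{explicit} and \ref{appl}}
We apply Proposition \ref{lower} to each term in the definition of
$\alpha_{n,k}$. For $j\leq3$ it gives
$\Lambda_m(j,0)\geq e^{-\ep_m}\mu(\mS^m)$. For $j\geq4$ we have
$$(1-c_{m,j}^2)\,j(j-1)=(m-1)\max(0,2j-m),$$
and the resulting bound is non-decreasing in $j$. This proves Corollary
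\ref{explicit}(2) and the first assertion of (1). If $2k+2\leq n$, then
$c_{n,j}=c_{m,j}$ for all $j\leq k+1$. The same computation in dimension $n$
then gives the second assertion of (1).

For (3), we compare with Proposition \ref{flat}, where $d=k+1\geq5$. On the one
hand,
$$\ep_m=\frac{2+o(1)}{m^3},\qquad\frac{d(d-1)}6\geq\frac{10}3.$$
On the other hand, let $x=d/m\geq1/2$. Then the second term in (2) equals
$$(1+o(1))\,\frac{2x-1}{3(1-x)m},$$
and $\frac{2x-1}{3(1-x)}<\frac{x^2}6$ on $[0.5,0.531]$. This proves (3).

For the first assertion of Corollary \ref{appl}, start from a disjoint union of
hemispheres and apply Corollary \ref{explicit}(1) to each handle. For the
second, we may assume that $j\leq n/2$. Attaching a trivial handle of index $j$
to $S^{n+1}_+$ produces the boundary $S^j\times S^{n-j}$. Here $2k+2=2j\leq n$,
so Corollary \ref{explicit}(1) applies to this boundary. \qed

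%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
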